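\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\gh}{\mathrm{gh}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title{Witt vector bundles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag variety of a simple group in characteristic $p$. We determine when $X$ carries an irreducible homogeneous bundle of rank at least two that extends to the Witt scheme $\W_2(X)$. This happens on projective spaces and, if $p=2$, on quadrics and on the adjoint variety of $G_2$. It happens nowhere else. For arbitrary vector bundles on $\Gr(m,n)$, $2\le m\le n-2$, we find an obstruction in the second Chern class modulo $p$. Each of these results contains the theorem of De Clercq, Florence and Lucchini Arteche on tautological bundles. As an application, we decide which projective homogeneous varieties of a simple group lift modulo $p^2$, for $p\ge5$. This settles a case left open by Sotto.
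\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. A vector bundle on a $k$-scheme $X$ is said to \emph{lift} if it extends to the scheme $\W_2(X)$ of Witt vectors of length two. De Clercq, Florence and Lucchini Arteche \cite{DFL} showed that line bundles lift, and that so does the tautological bundle of a projective space. On the other hand, they proved that for $2\le m\le n-2$ no Frobenius twist of the tautological bundle of $\Gr(m,n)$ lifts \cite[Theorem 7.1]{DFL}. Closely related results are due to Bhatt \cite{Bh} and Zdanowicz \cite{Z1}. This contrast raises

\begin{qu}\label{question}
Which flag varieties carry an irreducible homogeneous bundle, of rank at least two, that lifts?
\end{qu}

Section \ref{secobs} recalls the obstruction class. Section \ref{secquad} treats quadrics, where we show that the lifting problem splits into two classical ones: lifting modulo $p^2$, and extending to the first infinitesimal neighbourhood of the quadric. This is the main new tool. In Section \ref{secflag} it is combined with an equivariance argument, which develops those of \cite[\S7.2]{DFL} and \cite{Z1}. Two explicit calculations are postponed to Section \ref{seccomp}. The outcome is as follows.

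\begin{itemize}
\item Let $E$ be \emph{any} vector bundle on $\Gr(m,n)$, $2\le m\le n-2$, and write $c_2(E)=a\sigma_2+b\sigma_{1,1}$. If some Frobenius twist of $E$ lifts, then $a\equiv b \pmod p$ (Theorem \ref{chern}). The tautological bundle has $(a,b)=(0,1)$.
\item Theorem \ref{main} answers Question \ref{question} for all simple types and all $p$, homogeneity being understood for the connected automorphism group. The varieties are the projective spaces and, for $p=2$, the quadrics and the adjoint variety of $G_2$. On all the others, the bundle attached to a representation of the Levi subgroup, irreducible or not, lifts only when the representation is a sum of characters.
\item For $p\ge5$, Sotto \cite{So} proved that most projective homogeneous varieties with non-reduced stabilizer do not lift to $\W_2(k)$. He conjectured the same for the remaining stabilizers, which he calls special. Theorem \ref{appli} proves this outside an explicit family of fibrations over projective spaces, and shows that the members of this family do lift.
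\end{itemize}

\section{Conventions}

We write $F$ for the absolute Frobenius, and $[a]$ for Teichm\"uller representatives.

The group $G$ is simple and simply connected, with maximal torus $T$ and simple roots $\Delta=\{\alpha_i\}$. Numbering and coordinates $e_i$ are those of Bourbaki. The Borel subgroup $B$ corresponds to the negative roots. We let $P\supset B$ be a proper reduced parabolic subgroup, $L\supset T$ its Levi subgroup, $L'$ the derived group of $L$, and $I\subset\Delta$ the set of simple roots of $L$. For $I=\Delta\setminus\{\alpha_i\}$ we write $P=P_i$. The $n$-th Frobenius kernel of a group $H$ is $H_{(n)}$.

The bundle on $G/P$ attached to a finite-dimensional $P$-module $M$ is $\E(M)$. An $L$-module is regarded as a $P$-module, with trivial action of the unipotent radical $R_u(P)$. The irreducible homogeneous bundles are those attached to simple $L$-modules. Raising the matrix coefficients of $M$ to the $p$-th power gives a module $M^{(1)}$, with $\E(M^{(1)})=F^*\E(M)$.

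We use three standard facts: $G/P$ is Frobenius split \cite{MR}, and $H^i(G/B,\O)=0$ and $H^i(G,k)=0$ for $i>0$ \cite[II.4]{J}.

\section{The obstruction to lifting}\label{secobs}

Let $\mathcal A$ be a square-zero extension of $\O_X$ by a quasi-coherent module $\mathcal N$. A vector bundle $E$ extends to $\mathcal A$ if and only if a class in $H^2(X,\End(E)\otimes\mathcal N)$ vanishes. This class is obtained by lifting transition matrices. Hence it is compatible with direct sums and with morphisms of extensions. In particular, \emph{a direct summand of a bundle that extends also extends}.

For $\mathcal A=\W_2(\O_X)$ we have $\mathcal N=F_*\O_X$, and we denote the class by
\[\ob(E)\in H^2(X,\End(E)\otimes F_*\O_X)=H^2(X,F^*\End(E)).\]
The following facts are known; compare \cite[\S5.1 and \S6.5]{DFL}.

\begin{lem}\label{basic}
\begin{enumerate}
\item Line bundles lift. The class of bundles that lift is stable under pull-backs, direct sums, direct summands and tensor products.
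\item If $X$ is Frobenius split, then $E$ lifts if and only if $F^*E$ lifts.
\item Let $X_2$ be a flat lift of $X$ over $\W_2(k)$. Then $E$ lifts if and only if $F^*E$ extends to $X_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Teichm\"uller representatives lift line bundles, and the rest of (1) is clear. By functoriality, $\ob(F^*E)=F^*\ob(E)$. A splitting of $\O_X\to F_*\O_X$ makes $F^*$ injective on the cohomology of any vector bundle, whence (2). For (3), use the ring homomorphism
\[\gh:\W_2(\O_X)\to\O_{X_2},\qquad (a_0,a_1)\mapsto \tilde a_0^{\,p}+p\tilde a_1,\]
where the $\tilde a_i$ are arbitrary local lifts. It induces Frobenius on $\O_X$, and a bijection between the square-zero ideals. So it identifies $\ob(E)$ with the obstruction to extending $F^*E$ to $X_2$.
\end{proof}

\section{Lifting vector bundles on quadrics}\label{secquad}

Let $Q\subset\P=\P^{d+1}_k$ be a smooth quadric. We take its equation to be
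\[q=x_1y_1+\dots+x_ry_r\qquad\text{or}\qquad q=x_1y_1+\dots+x_ry_r+z^2.\]
Let $Q_2$ be the quadric with the same equation over $\W_2(k)$. Let $2Q\subset\P$ be the $k$-scheme defined by $q^2$.

\begin{thm}\label{quadric}
Assume that $d\ge4$, or that $d=3$ and $p$ is odd. A vector bundle on $Q$ lifts if and only if it extends both to $Q_2$ and to $2Q$.
\end{thm}

\begin{proof}
Let $\mathcal J=(p,q)$ be the ideal of $Q$ in the projective space over $\W(k)$. For homogeneous coordinates $u,t$, send $u/t$ to $[u/t]\in\W_2(\O_Q)$. As $[\,\cdot\,]$ is multiplicative, these assignments glue to a morphism of square-zero extensions of $\O_Q$,
\[\O_{\P_{\W(k)}}/\mathcal J^2\to\W_2(\O_Q).\]
On ideals it gives $\iota:\O_Q\oplus\O_Q(-2)\to F_*\O_Q$. Write $q=\sum m_j$ as a sum of monomials. By the addition law of $\W_2$, the two components of $\iota$ are given by the polynomials
\[1\qquad\text{and}\qquad\delta=\frac1p\Big(\sum_j m_j^p-q^p\Big).\]
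Thus $\ob(E)$ is the image under $\iota$ of the pair of obstructions to extending $E$ to $Q_2$ and to $2Q$. It suffices to show that $\iota$ is split injective.

Let $\Phi$ be the additive endomorphism of the polynomial ring that sends $c\prod_u u^{pa_u+p-1}$ to $c^{1/p}\prod_u u^{a_u}$, and kills all other monomials. Here $u$ runs over all the coordinates. It satisfies $\Phi(f^pg)=f\Phi(g)$. If $d=3$, put $g=z^{p-3}$. If $d\ge4$, let $g$ be $(x_3y_3)^{p-2}$ times the $(p-1)$-th powers of all coordinates other than $x_1,y_1,x_2,y_2,x_3,y_3$.

The map $f\mapsto\Phi(q^{p-1}gf)$ preserves the ideal $(q)$. Since $\deg g=(d-2)(p-1)-2$, it defines an $\O_Q$-linear map $\sigma:F_*\O_Q\to\O_Q(-2)$. The scalar $\sigma(\delta)$ is the coefficient of $\prod_u u^{p-1}$ in $q^{p-1}g\delta$. The terms $m_j^p$ do not contribute to it, so
\[\sigma(\delta)=-\frac1p\cdot\frac{(2p-1)!}{(p-1)!\,(p-1)!\,1!}=-\binom{2p-1}{p}=-1\in k.\]
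Also $\sigma(1)\in H^0(Q,\O_Q(-2))=0$. If $\sigma_0$ is a Frobenius splitting of $Q$, then $(\sigma_0,\sigma)\circ\iota$ is triangular with invertible diagonal. Hence $\iota$ splits.
\end{proof}

\begin{rem}
The summands of $F_*\O_Q$ were studied in \cite{La} and \cite{A}, and Frobenius liftings of quadric cones in \cite{Z2}. What matters here is that the particular map $\iota$ splits.
\end{rem}

The next lemma is a standard argument of Noether--Lefschetz type.

\begin{lem}\label{hodge}
Let $d=2i$ with $i\in\{1,2\}$, and let $E$ be a vector bundle on $Q$ that extends to $2Q$. Then the degrees of $c_i(E)$ on the linear subspaces $\P^i\subset Q$ are all congruent modulo $p$.
\end{lem}

\begin{proof}
Twisting by $\O(1)$ does not change the differences of these degrees. So we may assume that the extension of $E$ is globally generated. It is then pulled back from the universal quotient bundle of a Grassmannian. Pulling back the Hodge Chern class of that bundle, we see that $c_i(E)\in H^i(Q,\Omega^i_Q)$ comes from $H^i(Q,\Omega^i_{2Q}|_Q)$.

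Now $\Omega^i_{2Q}|_Q=\Omega^i_{\P}|_Q$, and $H^{i+1}(\P,\Omega_\P^i(-2))=0$. Thus $c_i(E)$ comes from $H^i(\P,\Omega^i_\P)=k\,h^i$, where $h$ is the hyperplane class. If $c_i(E)=\lambda h^i$, then each degree has image $\lambda$ in $k$.
\end{proof}

\begin{coro}\label{test}
Let $Q$ be as in Theorem \ref{quadric}, and let $Z\simeq\P^1\times\P^1$ be a smooth two-dimensional linear section of $Q$. If $E$ lifts and $\O(a,b)$ is a direct summand of $E|_Z$, then $a\equiv b\pmod p$.
\end{coro}

\begin{proof}
The bundle $E$ extends to $2Q$. Hence $E|_Z$ and its summands extend to $2Z$. Apply Lemma \ref{hodge} with $i=1$.
\end{proof}

\begin{thm}\label{chern}
Let $2\le m\le n-2$, and let $E$ be a vector bundle on $\Gr(m,n)$, with $c_2(E)=a\sigma_2+b\sigma_{1,1}$ in the Schubert basis. If $a\not\equiv b\pmod p$, then $(F^s)^*E$ does not lift, for any $s\ge0$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(2), we may take $s=0$. Fix subspaces $V'\subset V''$ of dimensions $m-2$ and $m+2$. The $m$-planes between them form a copy of $\Gr(2,4)$, which is a four-dimensional quadric. The degrees of $c_2(E)$ on its two families of planes are $a$ and $b$. Apply Theorem \ref{quadric}, and Lemma \ref{hodge} with $i=2$.
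\end{proof}

\section{Flag varieties whose homogeneous bundles do not lift}\label{secflag}

In the next statement, we leave out the pair $(B_3,P_3)$ when $p=3$. No variety is lost: this one is a six-dimensional quadric, and is covered as $(D_4,P_1)$, with its full connected automorphism group.

\begin{thm}\label{main}
Call $X=G/P$ \emph{exceptional} if it is a projective space, or if $p=2$ and $X$ is a quadric or $G_2/P_2$.
\begin{enumerate}
\item Assume that $X$ is not exceptional. Let $M$ be an $L$-module, and let $s\ge0$. Then $(F^s)^*\E(M)$ lifts if and only if $M$ is a direct sum of characters.
\item Assume that $X$ is exceptional, of dimension at least two. Then some bundle of rank at least two on $X$ lifts, and is irreducible homogeneous for the simply connected cover of $\mathrm{Aut}^0(X)$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not determine exactly which bundles $\E(M)$ lift on the exceptional varieties.
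\end{rem}

\begin{defi}
The pair $(G,P)$ is \emph{obstructed} if $L'$ acts trivially on every $L$-module $M$ such that $\E(M)$ lifts.
\end{defi}

By Lemma \ref{basic}, part (1) amounts to saying that the pairs in question are obstructed.

\subsection{Flag varieties of Picard rank at least two}

As in \cite[\S7.2]{DFL} and \cite{Z1}, we first use a cohomological vanishing to make a lift equivariant.

\begin{prop}\label{corank}
Let $J\subset\Delta$ omit at least two simple roots. Let $M$ be a $B$-module whose weights lie in a single coset of $\Z J$. If $\E(M)$ lifts on $G/B$, then $R_u(B)$ acts trivially on $M$.
\end{prop}

\begin{proof}
We first claim that, for $\lambda\in\Z J$ and $j=0,1$, the $G$-module $H^j(G/B,\E(\lambda))$ has only trivial composition factors. This is clear for $\lambda=0$. Since $G$ is simple, a non-zero dominant weight has positive coefficient on every simple root. So if $\lambda\ne0$, there is $\gamma\in\Delta$ with $\langle\lambda,\gamma^\vee\rangle<0$, and $H^0$ vanishes. The Leray spectral sequence of the $\P^1$-fibration attached to $\gamma$ gives
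\[H^1(G/B,\E(\lambda))=H^0(G/B,\E(M')),\]
where $M'$ is the $H^1$ of the fibre. The weights of $M'$ lie in $\lambda+\Z\gamma$. As $J\cup\{\gamma\}\ne\Delta$, none of them is dominant and non-zero. The claim follows by filtering $M'$.

Let $\rho:B\to\GL_n$ be the representation $M$, and put $N=\End(M)^{(1)}$. Its weights lie in $\Z J$. Consider the spectral sequence \cite[I.4.5, I.5.12]{J}
\[H^i(G,H^j(G/B,\E(N)))\Rightarrow H^{i+j}(B,N).\]
By the claim, its terms of bidegrees $(2,0)$ and $(1,1)$ vanish. Hence the edge map
\[H^2(B,N)\to H^2(B,k[G]\otimes N)=H^2(G/B,\E(N))\]
is injective.

Pull back the surjection of algebraic $k$-groups $\GL_n(\W_2)\to\GL_n$ along $\rho$. We get an extension of $B$ by $N$, with a class $c\in H^2(B,N)$. Now take a lift of $\E(M)$. Its pull-back to the affine scheme $G$ has a basis lifting the tautological one. Comparing the two resulting bases on $G\times B$ gives a $1$-cocycle $G\times B\to\GL_n(\W_2)$ that lifts $\rho$. So $c$ dies in $H^2(B,k[G]\otimes N)$. Therefore $c=0$, and $\rho$ lifts to a homomorphism $B\to\GL_n(\W_2)$.

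Restrict this homomorphism to a root subgroup $\mathrm{Spec}\,k[t]$, and apply the map $\gh:\W_2(k[t])\to\W_2(k)[t]$. We obtain a matrix $A(t)=\sum A_it^i$ with $A(t+t')=A(t)A(t')$. Modulo $p$, its entries are the $p$-th powers of those of $\rho(t)$. Suppose that $\rho(t)\ne1$, and let $i>0$ be minimal with $A_i\not\equiv0\pmod p$. Then $p\mid i$, and
\[\binom ijA_i=A_jA_{i-j}=0\qquad(0<j<i).\]
This is absurd, because one of these binomial coefficients is not divisible by $p^2$.
\end{proof}

\begin{coro}\label{propag}
The pair $(G,P)$ is obstructed in each of the following cases.
\begin{enumerate}
\item $P$ is not maximal.
\item There is an obstructed pair $(G_0,P_0)$ with $L_0'\ne1$, and a homomorphism $f:G_0\to G$ with finite kernel, such that $f(L_0)\subset L$ and $f(R_u(P_0))\subset R_u(P)$.
\end{enumerate}
\end{coro}

\begin{proof}
Assume that $\E(M)$ lifts. In case (1), put $J=I$. In case (2), pulling back to $G_0/P_0$ shows that $f(L'_0)$ acts trivially on $M$. Hence so does some simple factor of $L'$. Let $J$ be obtained from $I$ by removing the simple roots of that factor.

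In both cases $J$ omits at least two simple roots. Grouping the weights of $M$ by cosets of $\Z J$ decomposes $M$ as an $L$-module. Apply Proposition \ref{corank} to each summand, pulled back to $G/B$. We find that $R_u(B)\cap L$ acts trivially, and its conjugates generate $L'$.
\end{proof}

\subsection{Five cases of small rank}

For maximal $P$ and general $M$, the vanishing used above fails. We use quadrics instead. They give information on the action of the Lie algebra, which is enough by the following lemma.

\begin{lem}\label{untwist}
Assume that $\Lie(L')$ acts trivially on every $L$-module $M$ such that $\E(M)$ lifts. Then $(G,P)$ is obstructed.
\end{lem}

\begin{proof}
On such an $M$, the group $L_{(1)}$ acts through the diagonalizable group $(L/L')_{(1)}$. The eigenspaces are $L$-stable, and the eigencharacters extend to the torus $L/L'$. Thus $M=\bigoplus\chi_j\otimes M_j^{(1)}$, for characters $\chi_j$ and $L$-modules $M_j$. By Lemma \ref{basic}, each $\E(M_j)$ lifts, so the argument can be repeated. It follows that $\langle\mu,\alpha^\vee\rangle$ is divisible by every power of $p$, for all weights $\mu$ of $M$ and all $\alpha\in I$. Hence $T\cap L'$ acts trivially, and so does $L'$.
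\end{proof}

\begin{prop}\label{small}
The following pairs are obstructed: $(B_2,P_1)$ and $(G_2,P_1)$ for $p\ne2$; $(B_3,P_3)$ for $p\ne3$; $(A_4,P_2)$ for $p=2$; and $(G_2,P_2)$ for $p\ge5$.
\end{prop}

\begin{proof}
Assume that $\E(M)$ lifts. We check the hypothesis of Lemma \ref{untwist}. In each row of the table below, $G/P$ is a quadric of dimension $d$, embedded by the fundamental weight $\omega$ attached to $P$. The roots $\beta_1,\beta_2$ are strongly orthogonal, and $\beta_1+\beta_2=2\omega$.
\[\begin{array}{c|c|c|c|c}
(G,P)&d&\beta_1&\beta_2&\beta_1^\vee-\beta_2^\vee\\ \hline
(B_2,P_1)&3&e_1+e_2&e_1-e_2&\alpha_2^\vee\\
(A_3,P_2)&4&e_1-e_3&e_2-e_4&\alpha_1^\vee-\alpha_3^\vee\\
(G_2,P_1)&5&3\alpha_1+2\alpha_2&\alpha_1&2\alpha_2^\vee\\
(B_3,P_3)&6&e_1&e_2+e_3&2\alpha_1^\vee+\alpha_2^\vee
\end{array}\]
These roots define a homomorphism $\SL_2\times\SL_2\to G$. Let $Z$ be the orbit of the base point. As $\langle\omega,\beta_i^\vee\rangle=1$, it is $\P^1\times\P^1$ in its Segre embedding. Its linear span contains the weight vectors of weights $\pm\omega$, which are not orthogonal. So the span is not contained in the quadric, and $Z$ is a linear section.

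The root subgroups of $-\beta_1$ and $-\beta_2$ lie in $R_u(P)$. Therefore $\E(M)|_Z$ is the direct sum of the line bundles $\O(\langle\mu,\beta_1^\vee\rangle,\langle\mu,\beta_2^\vee\rangle)$, where $\mu$ runs over the weights of $M$. With $p$ odd in the first row, Corollary \ref{test} gives
\begin{equation}\label{cong}
\langle\mu,\beta_1^\vee-\beta_2^\vee\rangle\equiv0\pmod p.
\end{equation}
The same holds for the conjugates of $\beta_1^\vee-\beta_2^\vee$ under the Weyl group of $L$.

We deduce that, in all five cases of the proposition,
\begin{equation}\label{div}
p\mid\langle\mu,\alpha^\vee\rangle\quad\text{for all weights $\mu$ of $M$ and all }\alpha\in I.
\end{equation}
For $(B_2,P_1)$ and $(G_2,P_1)$, this is \eqref{cong}. For $(B_3,P_3)$, the conjugates of $2\alpha_1^\vee+\alpha_2^\vee$ span a sublattice of index $3$ in the coroot lattice of $L$. For $(A_4,P_2)$, restrict to $\Gr(2,4)\subset\Gr(2,5)$. The conjugates of $\alpha_1^\vee-\alpha_3^\vee$ include $\alpha_1^\vee-\alpha_4^\vee$ and $\alpha_1^\vee-\alpha_3^\vee-\alpha_4^\vee$, so they span the coroot lattice of $L$. For $(G_2,P_2)$, \eqref{div} is Lemma \ref{G2} below.

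By \eqref{div}, $\Lie(T\cap L')$ acts trivially. The root vector of a root $\gamma$ of $L$ shifts weights by $\gamma$. So it acts trivially, unless $p$ divides $\langle\gamma,\alpha^\vee\rangle$ for all $\alpha\in I$. This leaves only $\gamma=\pm\alpha_1$ for $(A_4,P_2)$. That case is settled by Lemma \ref{ribbon} below, applied to the restriction to $\Gr(2,4)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

By Corollary \ref{propag}(1), we may assume that $P=P_i$. Call the coefficient of $\alpha_i$ in a root its \emph{degree}. Take a closed irreducible subsystem that has roots of degree zero and roots of non-zero degree. It defines a homomorphism $G_0\to G$ and a parabolic $P_0$, whose Levi subgroup is given by the roots of degree zero. We then say that $(G,P)$ \emph{contains} $(G_0,P_0)$. Corollary \ref{propag}(2) applies to such pairs. It also applies to $\mathrm{Sp}_4\subset\SL_4$, and to the special isogenies in characteristics $2$ and $3$.

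\emph{Quadrics.} Let $p$ be odd. The pair $(B_2,P_1)=(C_2,P_2)$ is obstructed, hence so is $(A_3,P_2)=(D_3,P_1)$. So are the pairs $(B_n,P_1)$, $(D_n,P_1)$ and $(A_4,P_2)$, each of which contains one of these. With Proposition \ref{small}, we see that $(A_4,P_2)$ is obstructed for every $p$.

\emph{The pairs $(D_4,P_2)$ and $(B_n,P_i)$, $2\le i\le n-1$.} Let $n$ be the rank. The roots $e_2-e_n$, $e_1-e_2$, $e_2+e_n$ form a base of a subsystem of type $A_3$, and have degrees $1,0,1$. The corresponding $P_0$ is not maximal, so these pairs are obstructed.

\emph{Types $A$, $D$, $E$.} If the node $i$ is interior to a subdiagram of type $A_4$, the pair contains $(A_4,P_2)$. The only other pairs for which $i$ is not an end node are $(A_3,P_2)$ and $(D_4,P_2)$. Now let $i$ be an end node. In type $A$ we get a projective space. For $(D_n,P_1)$, and in type $D_4$, we get a quadric. In the remaining cases, let $\gamma$ be the sum of the simple roots on the path from $i$ to the branch node. Together with the simple roots of the two other arms, $\gamma$ forms a base of type $A_m$ with $m\ge4$. It is an interior node of this base, and the only one of non-zero degree. So the pair contains $(A_4,P_2)$.

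\emph{The pairs $(B_n,P_n)$.} For $n=2$ we get $\P^3$. For $n\ge3$ the pair contains $(B_3,P_3)$, which suffices if $p\ne3$. For $n\ge4$ it also contains $(D_4,P_4)\simeq(D_4,P_1)$, which suffices if $p=3$.

\emph{Type $C_n$, $n\ge3$.} For $i=1$ we get a projective space. Let $i\ge2$. If $p$ is odd, use the pair $(C_2,P_2)$ in the plane of $e_1,e_2$. If $p=2$, use the special isogeny from $(B_n,P_i)$, which has just been shown to be obstructed.

\emph{Type $F_4$.} For $i=2$ and $i=3$, the pair contains $(B_3,P_2)$ and $(C_3,P_2)$ respectively. For $i=1$ it contains $(C_3,P_3)$, with base $\alpha_4,\alpha_3,\alpha_1+\alpha_2$. For $i=4$, the degree is proportional to the coefficient of $e_1$. If $p$ is odd, use $(B_2,P_1)$ in the plane of $e_1,e_2$. If $p=2$, use the special isogeny from $(F_4,P_1)$.

\emph{Type $G_2$.} For $p=2$ both varieties are exceptional. Otherwise Proposition \ref{small} leaves only $(G_2,P_2)$ with $p=3$, where we use the special isogeny from $(G_2,P_1)$. \qed

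\subsection{Proof of Theorem \ref{main}(2)}

The Frobenius of $\P^n$ lifts to $\P^n_{\W_2(k)}$. By Lemma \ref{basic}(3), every bundle that extends to $\P^n_{\W_2(k)}$ therefore lifts. This applies to the tangent bundle, which settles the case of projective spaces. It also applies to the null-correlation bundle $\ell^\perp/\ell$ on the space of lines $\ell$ of a symplectic vector space.

Let $p=2$, and let $Q\subset\P(V)$ be a quadric of dimension $d\ge3$. The polar form of $q$ is alternating, and its radical $V_0$ contains no point of $Q$. So $Q$ maps to $\P(V/V_0)$, and the pull-back of the null-correlation bundle lifts. It is attached to the natural module of $\mathrm{SO}_d$ modulo its radical. This module is simple, of dimension $2\lfloor d/2\rfloor$.

Finally, let $p=2$ and $X=G_2/P_2$. We use a null-correlation construction on the Chevalley model $\mathcal X$ of $X$ over $\W(k)$. Let $V$ be the lattice of split octonions of trace zero. In suitable weight coordinates, and up to signs, $G_2$ preserves the forms
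\[x_0^2+\sum_{i=1}^3x_iy_i\qquad\text{and}\qquad\varphi=x_0\wedge\sum_{i=1}^3x_i\wedge y_i+x_1\wedge x_2\wedge x_3+y_1\wedge y_2\wedge y_3.\]
Let $v$ be the basis vector of weight zero. Then $\varphi(v,\cdot,\cdot)$ is symplectic on $\bar V=V/\langle v\rangle$. Modulo $2$, the vector $v$ spans the radical of the polar form, so it is $G$-invariant.

The two lowest weights $-2\alpha_1-\alpha_2$ and $-\alpha_1-\alpha_2$ of $V$ define a homogeneous subbundle $S\subset V\otimes\O_{\mathcal X}$ of rank two, and $S|_X$ is irreducible. Their sum is not a weight of $V^\vee$, so $\varphi(S,S,\cdot)=0$. Moreover, $S$ maps isomorphically onto a subbundle of $\bar V\otimes\O_{\mathcal X}$. Indeed, this can be checked on $X$, and there, by equivariance, at the base point. Hence $S^\perp/S$, formed in $\bar V$, is a bundle of rank two on $\mathcal X$.

Its restriction to $X$ is homogeneous, with weights $\pm\alpha_1$. The only $P$-module with these weights is the simple $L$-module of highest weight $\alpha_1$. So this restriction is $F^*(S|_X)\otimes\det(S|_X)^{-1}$. Thus $F^*(S|_X)$ extends to $\mathcal X$, and $S|_X$ lifts by Lemma \ref{basic}(3). \qed

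\section{Application: homogeneous varieties with non-reduced stabilizer}

Assume that $p\ge5$. By \cite{We}, every proper subgroup scheme of $G$ containing $B$ has the form
\[P(\nu)=\bigcap_{i\in\Sigma}G_{(\nu_i)}P_i,\]
for a non-empty set $\Sigma$ of nodes and integers $\nu_i\ge0$. Put $Y(\nu)=G/P(\nu)$. The Frobenius isogeny identifies $Y(\nu+1)$ with $Y(\nu)$, so we may assume that $\min\nu_i=0$. Sotto's theorem \cite{So} says that $Y(\nu)$ has no flat lift to $\W_2(k)$ if $\nu\ne0$, except possibly when $\nu$ vanishes at a single node whose complement in the Dynkin diagram is connected. The proof below does not use his theorem.

\begin{thm}\label{appli}
Let $p\ge5$, $\min\nu_i=0$ and $\nu\ne0$. Then $Y(\nu)$ has a flat lift to $\W_2(k)$ if and only if the following hold: $\nu$ vanishes at a single node $i$, the variety $G/P_i$ is a projective space, and $\nu$ is constant on $\Sigma\setminus\{i\}$.
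\end{thm}

The simplest liftable example is the hypersurface $\sum x_j^py_j=0$ in $\P^2\times\P^2$.

\begin{proof}
Put $P=\bigcap_{\nu_i=0}P_i$, $X=G/P$ and $\nu'_i=\max(\nu_i-1,0)$. The projections $\pi:Y(\nu)\to X$ and $\pi':Y(\nu')\to X$ are Zariski locally trivial. The map $Y(\nu)\to Y(\nu'+1)=Y(\nu')$ covers the Frobenius of $X$. On fibres it is $P/P(\nu)\to P/P(\nu')$. This is a surjection of smooth projective varieties, and a monomorphism because $P\cap P(\nu'+1)=P(\nu)$. So it is an isomorphism. Since everything is defined over $\mathbb F_p$, we get
\begin{equation}\label{cart}
Y(\nu)\simeq Y(\nu')\times_{X,F}X.
\end{equation}

The variety $Y(\nu)$ and the fibre $P/P(\nu)$ are smooth and projective, and $T$ has finitely many fixed points on them. By the Bia{\l}ynicki-Birula decomposition, they are rational. The groups $H^j(\O)$ are birational invariants of smooth projective varieties \cite{CR}, so here they vanish for $j>0$. Consequently, if $Y_2$ is a flat lift of $Y(\nu)$, then $X_2=(X,\pi_*\O_{Y_2})$ is a flat lift of $X$, the map $Y_2\to X_2$ is flat, and all line bundles extend to $Y_2$.

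Suppose that $Y_2$ exists. Choose a $G$-linearized very ample line bundle $\mathcal L'$ on $Y(\nu')$ with $R^j\pi'_*\mathcal L'=0$ for $j>0$. Then $\pi'_*\mathcal L'=\E(M)$, where $M=H^0(P/P(\nu'),\mathcal L')$. The group $R_u(P)$ acts trivially on this fibre, hence on $M$. The group $L'$ acts non-trivially on $M$, since it acts transitively on the fibre, which has positive dimension.

Pull $\mathcal L'$ back to $Y(\nu)$, extend it to $Y_2$, and push it forward to $X_2$. By \eqref{cart}, flat base change and the vanishing of $R^1$, the result is a vector bundle that extends $F^*\E(M)$. So $\E(M)$ lifts, by Lemma \ref{basic}(3). By Theorem \ref{main}, $X$ is a projective space. In particular, \emph{if $\nu\ne0$ vanishes at two nodes or more, then $Y(\nu)$ has no flat lift.}

It remains to treat the case $X=G/P_i=\P^N$. Let $s$ be the minimum of $\nu$ on $\Sigma\setminus\{i\}$, and put $\nu''_j=\max(\nu_j-s,0)$. By \eqref{cart}, $Y=Y(\nu)$ is the pull-back of $Y''=Y(\nu'')$ under $F^s:X\to X$. The only flat lift of $X$ is $X_2=\P^N_{\W_2(k)}$. By the above, $Y$ has a flat lift if and only if it has one over $X_2$, and likewise for $Y''$.

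The obstructions to lifting over $X_2$ lie in $H^2(Y,T_{Y/X})$ and $H^2(Y'',T_{Y''/X})$. Since $F^s$ lifts to a flat endomorphism of $X_2$, the first is the pull-back of the second. This pull-back map is injective, because $\O_X\to F^s_*\O_X$ splits. So $Y$ has a flat lift if and only if $Y''$ has one. Finally, $\nu''$ vanishes at two nodes or more. Hence $Y''$ has no flat lift if $\nu''\ne0$. If $\nu''=0$, it is a flag variety and has one.
\end{proof}

\section{Two computations on thickenings of $\P^1\times\P^1$}\label{seccomp}

Let $Z=\P^1\times\P^1$. Arrange its four standard charts in a square, and call the intersection of two adjacent charts an \emph{edge}. Let $\mathcal G$ be an abelian sheaf with a finite filtration whose graded pieces are quasi-coherent. The double \v Cech complex shows that $H^2(Z,\mathcal G)$ is the quotient of $\mathcal G(\mathbb G_m^2)$ by the sum of the sections over the four edges. To compute the obstruction to extending a bundle, one lifts its transition functions on the edges, and multiplies them around the square.

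\subsection{The Grassmannian $\Gr(2,4)$ in characteristic $2$}

Here $L'=\SL_2\times\SL_2$. The first factor corresponds to the tautological subbundle $S$, and the second to the quotient bundle.

\begin{lem}\label{ribbon}
Let $p=2$, and let $\rho:L\to\GL(M)$ be such that $E=\E(M)$ lifts on $Q=\Gr(2,4)$. Assume that $d\rho$ kills $\Lie(T\cap L')$ and the Lie algebra of the second factor. Then $d\rho$ kills $\Lie(L')$.
\end{lem}

\begin{proof}
Let $w_{ij}$ be the Pl\"ucker coordinates for a basis $v_1,\dots,v_4$, so that $q=w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}$. Let $R\subset Q$ and $R'\subset2Q$ be defined by $w_{12}=w_{34}^2=0$. Then $R_{\rm red}=Z$, with $w_{ij}=x_iy_j$ for $i\in\{1,2\}$ and $j\in\{3,4\}$. The ideal of $Z$ in $R$ is $\O(-1,-1)$, generated by $w_{34}$. The ideal of $R$ in $R'$ is $\O_R(-2)$, generated by $q$. By Theorem \ref{quadric}, $E|_R$ extends to $R'$. We compute the obstruction.

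The vectors $c_i=\sum_jw_{ij}v_j$ are sections of $S(1)$, and $(c_i,c_j)$ is a basis where $w_{ij}\ne0$. On $R$, the successive changes of basis
\[(c_1,c_3)\to(c_1,c_4)\to(c_2,c_4)\to(c_2,c_3)\to(c_1,c_3)\]
are given by
\[c_4=\frac{w_{14}c_3-w_{34}c_1}{w_{13}},\quad c_2=\frac{w_{24}}{w_{14}}c_1,\quad c_3=\frac{w_{23}c_4+w_{34}c_2}{w_{24}},\quad c_1=\frac{w_{13}}{w_{23}}c_2.\]
Lift them to $R'$ by the same formulas. Put $r=w_{13}w_{24}/(w_{14}w_{23})=1-q/(w_{14}w_{23})$. The product around the square is
\[c_1\mapsto rc_1,\qquad c_3\mapsto r^{-1}c_3+(1-r^{-1})\frac{w_{34}}{w_{14}}c_1.\]
This equals
\[1-\frac{q}{w_{14}w_{23}}\Big(h+\frac{w_{34}}{w_{14}}e\Big),\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad e=\begin{pmatrix}0&1\\0&0\end{pmatrix}.\]
Twist back by $\O(-1)$, and lift the transition matrices of the quotient bundle so as to obtain elements of $L$. The product around the square then lies in $L'$. Now apply $\rho$. By assumption, $h$ and the second factor contribute nothing.

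On $Z$, the $L$-torsor reduces to $T$, and $S|_Z=\O(0,-1)\oplus\O(-1,0)$. The endomorphism $e$ is the local section $x_1/y_3$ of the summand $\O(1,-1)$ of $\End(S|_Z)$. This summand corresponds to a root $\alpha$ of the first factor, with root vector $e_\alpha$. Put $N=\End(M)$, with weight spaces $N_\mu$. Our obstruction in $H^2(R,\End(E)(-2))$ is thus the image of
\[\xi=\frac{1}{x_1x_2y_3^2y_4^2}\otimes d\rho(e_\alpha)\in H^2(Z,\O(-2,-4))\otimes N_\alpha\subset H^2(Z,\End(E)(-3,-3)).\]
Since the obstruction vanishes, $\xi$ lies in the image of the connecting map
\[\partial:H^1(Z,\End(E)(-2,-2))\to H^2(Z,\End(E)(-3,-3)).\]

Forgetting $w_{34}$ is a retraction $R\to Z$, compatible with $\O(1)$. The $L$-torsor on $R$ differs from the pull-back of its restriction to $Z$ by a class $\eta\in H^1(Z,\E(\Lie L)(-1,-1))$, and $\partial$ is the bracket with $d\rho(\eta)$. The component of $\eta$ in $\Lie(T)$ vanishes, as $H^1(Z,\O(-1,-1))=0$. Its component of weight $-\alpha$ vanishes, as the transition matrices of $S|_R$ are triangular. Its components along the roots of the second factor are killed by $d\rho$.

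So $\partial$ raises weights by $\alpha$. Its component with values in weight $\alpha$ therefore has source $H^1(Z,\O(-2,-2))\otimes N_0=0$. Hence $\xi=0$. The monomial in $\xi$ is non-zero in $H^2(Z,\O(-2,-4))$, so $d\rho(e_\alpha)=0$. By conjugation, $d\rho(e_{-\alpha})=0$ too.
\end{proof}

\subsection{The adjoint variety of $G_2$}

Write $\alpha=\alpha_1$ for the short simple root, $\beta=\alpha_2$ for the long one, and $\theta=3\alpha+2\beta$. Fix a Chevalley basis $(e_\delta)$ of $\mathfrak g=\Lie(G)$, with root subgroups $u_\delta$. The variety $X=G_2/P_2$ is the orbit of the line of $e_{-\theta}$ in $\P(\mathfrak g)$.

\begin{lem}\label{G2}
Let $p\ge5$, and let $M$ be an $L$-module such that $E=\E(M)$ lifts on $X$. Then $p\mid\langle\mu,\alpha^\vee\rangle$ for every weight $\mu$ of $M$.
\end{lem}

\begin{proof}
We work on the Chevalley model $X_2$ over $\W_2(k)$. The roots $\beta_1=\beta$ and $\beta_2=2\alpha+\beta$ are strongly orthogonal, and $\gamma=\alpha+\beta$ is their half-sum. They define $H=\SL_2\times\SL_2\to G$. The $H$-orbit of the base point is $Z_2=\P^1\times\P^1$, embedded by $\O(1,3)$. Let $\mathcal I$ be its ideal. The subscheme $Y\subset X_2$ defined by $\mathcal I^3$ is flat over $\W_2(k)$.

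\emph{Claim: if $\O_{Z_2}(m,0)$ extends to $Y$, then $p^2\mid m$.}

Let $f_{00},f_{10},f_{01},f_{11}$ be the coordinates on $\mathfrak g$ along the root vectors of weights
\[-\theta,\qquad-\theta+\beta_1,\qquad-\theta+3\beta_2,\qquad-\theta+\beta_1+3\beta_2=\theta.\]
Evaluate them on $u_{\beta_1}(s)u_{\beta_2}(t)u_\gamma(z)e_{-\theta}$. After fixing signs, we find, modulo $z^3$,
\begin{equation}\label{coord}
f_{00}=1,\qquad f_{10}=s,\qquad f_{01}=t^3,\qquad f_{11}=st^3\pm3t^2z^2.
\end{equation}
Indeed, weights allow no other monomials. The coefficients come from Chevalley's formula $e_\delta^{(j)}e_\lambda=\pm\binom{l+j}{j}e_{\lambda+j\delta}$ for the divided powers of $\mathrm{ad}(e_\delta)$, where $l$ is maximal such that $\lambda-l\delta$ is a root. In particular, $e_\gamma^{(2)}e_{-\theta}=\pm e_{-\alpha}$ and $e_{\beta_2}^{(2)}e_{-\alpha}=\pm3e_\theta$.

The standard charts of $Z_2$ are $f_{ij}\ne0$. The bundle $\O(1,0)$ has transition function $s$ on two opposite edges, and $1$ on the other two. Lift these functions to $f_{10}/f_{00}$, $f_{11}/f_{01}$ and $1$. The obstruction to extending $\O(m,0)$ to $Y$ is then, up to sign, the class of $r^m$ in $H^2(Z_2,1+\mathcal I/\mathcal I^3)$, where
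\[r=\frac{f_{00}f_{11}}{f_{10}f_{01}}.\]

Let $\varepsilon\in T(\W_2(k))$ satisfy $\alpha(\varepsilon)=-1$ and $\beta(\varepsilon)=1$. It centralizes $H$, and fixes $Z_2$ pointwise. The weights of the normal space at the base point are $\gamma$, $3\alpha+\beta$ and $\theta$. So $\varepsilon$ acts by $-1$ on $\mathcal I/\mathcal I^2$. As $p$ is odd, the subsheaf of $\varepsilon$-invariants
\[1+\mathcal I^2/\mathcal I^3\simeq\mathrm{Sym}^2(\mathcal I/\mathcal I^2)\]
is a direct summand of $1+\mathcal I/\mathcal I^3$. It contains $r$.

The line of weight $\gamma$ in the normal space is stable under the Borel subgroup of $H$ that fixes the base point. It defines a subbundle $\O(1,1)$ of the normal bundle, generated by $\partial/\partial z$ on the first chart. The resulting map $\mathrm{Sym}^2(\mathcal I/\mathcal I^2)\to\O(-2,-2)$ extracts the coefficient of $z^2$. By \eqref{coord}, it sends $r^m$ to $\pm3m/(st)$. Since $1/(st)$ generates $H^2(Z_2,\O(-2,-2))\simeq\W_2(k)$, and $p\ne3$, the claim follows.

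Let $Z$ and $Y_k$ be the special fibres of $Z_2$ and $Y$. As in Proposition \ref{small}, $E|_Z$ is the direct sum of the line bundles $\O(a,b)$, with $a=\langle\mu,\beta_1^\vee\rangle$ and $b=\langle\mu,\beta_2^\vee\rangle$. Since $p\ge3$, the Frobenius of $Y_k$ factors through $Z$. Hence $F^*E|_{Y_k}$ is a direct sum of line bundles, which restrict to the $\O(pa,pb)$ on $Z$.

By Lemma \ref{basic}(3), $F^*E$ extends to $X_2$. So each of these summands extends to $Y$. Its restriction to $Z_2$ is $\O(pa,pb)$, because $H^1(Z,\O)=0$. The bundle $\O(1,3)$ also extends to $Y$, hence so does $\O(p(3a-b),0)$. By the claim, $p\mid3a-b$. Finally $3\beta_1^\vee-\beta_2^\vee=-2\alpha^\vee$, which proves the lemma.
\end{proof}

\begin{thebibliography}{DFL}

\bibitem[A]{A} P. Achinger, \textit{Frobenius push-forwards on quadrics}, Comm. Algebra 40 (2012).

\bibitem[Bh]{Bh} B. Bhatt, \textit{Non-liftability of vector bundles to the Witt vectors}, note available on the author's web page.

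\bibitem[CR]{CR} A. Chatzistamatiou, K. R\"ulling, \textit{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011), 693--775.

\bibitem[DFL]{DFL} C. De Clercq, M. Florence, G. Lucchini Arteche, \textit{Lifting vector bundles to Witt vector bundles}, arXiv:1807.04859.

\bibitem[J]{J} J. C. Jantzen, \textit{Representations of algebraic groups}, 2nd edition, Amer. Math. Soc., 2003.

\bibitem[La]{La} A. Langer, \textit{$D$-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not. (2008).

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, \textit{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985), 27--40.

\bibitem[So]{So} N. Sotto, \textit{Equivariant deformation theory and deformations of homogeneous varieties}, arXiv:2610.25590.

\bibitem[We]{We} C. Wenzel, \textit{Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field}, Trans. Amer. Math. Soc. 337 (1993), 211--218.

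\bibitem[Z1]{Z1} M. Zdanowicz, \textit{Arithmetically rigid schemes via deformation theory of equivariant vector bundles}, Math. Z. 297 (2021), 361--387.

\bibitem[Z2]{Z2} M. Zdanowicz, \textit{Liftability of singularities and their Frobenius morphism modulo $p^2$}, arXiv:1603.05104.

\end{thebibliography}
\end{document}
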